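\documentclass{article}
\usepackage[body={5.5in,9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\LB}{\Delta_\Gamma}
\newcommand{\dif}{\,\mathrm{d}}

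\title{Spectral stability and convergence of the closest point method on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The closest point method discretizes the Laplace--Beltrami operator of a surface by composing a Cartesian finite difference Laplacian with polynomial interpolation at closest points. Its matrices are not symmetric and need not satisfy a maximum principle. Beyond curves, their stability has rested on numerical evidence. We prove that they are stable in the maximum norm, uniformly in the grid size and in time, on every smooth closed submanifold of $\R^D$, in any dimension and codimension, for interpolation of any odd degree $p\ge3$.

The result covers the explicit scheme of Ruuth and Merriman up to and including the time step $h^2/(2D)$, and the second order implicit scheme of Macdonald and Ruuth. It gives convergence at the order of consistency for elliptic, parabolic and eigenvalue problems. The proof treats the matrices as differentiation matrices of a positive definite kernel. Positivity controls the flat case in a weighted Wiener norm, and the curved case follows by comparison with a global self-adjoint operator.
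\end{abstract}

{\small\noindent\textbf{Keywords}: closest point method, surface PDE, Hurwitz stability, positive definite kernel, resolvent estimate}

\medskip
{\small\noindent\textbf{MSC Codes}: 65M06, 65M12, 65M20, 65N12, 65N25}

\section{Introduction}

The closest point method of Ruuth and Merriman \cite{RM} is a widely used way to solve partial differential equations on a surface $\Gamma\subset\R^D$ without a mesh or a parameterization. The unknown is stored on a Cartesian grid near $\Gamma$ and extended to be constant in the normal directions. Surface derivatives are then replaced by ordinary finite differences. There are implicit \cite{MR} and method-of-lines \cite{GMM} versions, multigrid solvers \cite{CM}, and eigenvalue solvers \cite{MBR}.

All of these need the resulting differentiation matrix (DM) to be stable. Its nonzero eigenvalues should lie in the left half plane (Hurwitz stability), and its resolvent should be bounded independently of the grid size. The usual tools do not apply. The DM is not symmetric. Consistency requires interpolation of degree greater than one, which has negative weights. The DM is not translation invariant even for a plane, since a plane generally cuts the grid aperiodically. The aim of this article is to prove stability, and with it convergence, for general closed surfaces.

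Part of the theory is already in place. The continuous principles behind the method are justified in \cite{MM}, and its stability is studied numerically in \cite{MR,GMM,MBR}. The closest result to ours is due to Chen and Macdonald \cite{CM}, who prove convergence of their difference scheme for the Poisson equation on a smooth closed curve. Other work changes the formulation, for example to a volumetric variational problem \cite{CT}, or to an overdetermined system of kernel differences \cite{Dav}. We know of no earlier proof of stability or convergence of the closest point method on general closed surfaces of dimension two or more.

\subsection{Closest point matrices}

Let $\cp(x)$ be the point of $\Gamma$ nearest to $x$, and let $\Delta_h$ be a finite difference Laplacian on $h\Z^D$. For a grid function $u$, let $(\EE_pu)(x)$ be the value at $\cp(x)$ of its local tensor product interpolant of degree $p$. Fix $\mu>0$ and put $\tau=\mu h^2$. We consider three DMs:
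\begin{align}
\MM&=\EE_p\Delta_h-\tau^{-1}(\Id-\EE_p),\label{M1}\\
\MM&=\Delta_h\EE_p-\tau^{-1}(\Id-\EE_p),\label{M2}\\
\MM&=\EE_1\Delta_h-\tau^{-1}(\Id-\EE_3).\label{M3}
\end{align}
The first is the penalized matrix of \cite{GMM}. With the standard $(2D+1)$-point Laplacian and $\mu=1/(2D)$, the second is the stabilized matrix of \cite{MR,MBR}. The third is the variant of \cite{CM}. In each case we write
\[
\TT=\Id+\tau\MM .
\]
For \eqref{M1} and \eqref{M2} this equals $\EE_p(\Id+\tau\Delta_h)$ and $(\Id+\tau\Delta_h)\EE_p$, respectively. Thus $\TT$ is one step, of length $\tau$, of the explicit scheme of \cite{RM}.

Our approach has parallels with the study of kernel DMs on the sphere by Hangelbroek, Rieger and Wright \cite{HRW}. They show that a nonsymmetric DM inherits the sign of the operator it discretizes, because the kernel has nonnegative expansion coefficients outside an invariant polynomial space. They then treat a local method as a perturbation of a global one whose spectrum is understood. Both steps have analogues here, since Lagrange interpolation of odd degree is interpolation with a positive definite kernel. There are two differences:
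\begin{itemize}
\item The kernel is evaluated away from its centers, so the symmetrization of \cite{HRW} is unavailable. We use positivity in a weighted $L_1$ norm on the Fourier side.
\item The local and global operators are not close in norm, so the Bauer--Fike theorem is of no use. We show that they are close on approximate eigenfunctions.
\end{itemize}

Several ingredients are borrowed. The positivity of the Lagrange kernel was used for semi-Lagrangian schemes by Ferretti \cite{F} and by Ferretti and Mehrenberger \cite{FM}. Changing norms by means of commutators with slowly varying cutoffs goes back at least to Sj\"ostrand \cite{Sj}. Deducing estimates from a Liouville theorem by rescaling follows Simon \cite{Si}; see also \cite{AL}.

\subsection{Objectives and Outline}

The main result is Theorem \ref{main}. For the standard Laplacian, odd $p\ge3$, and $0<\mu\le1/(2D)$, it states that for all small $h$
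\[
\|(z-\MM)^{-1}\|\le \frac{C}{|z|}\quad(\Re z\ge0,\ z\neq0),\qquad
\sup_{n\ge0}\|\TT^n\|+\sup_{t\ge0}\|e^{t\MM}\|\le C
\]
in the maximum norm, with $C$ independent of $h$. Higher order Laplacians are also allowed. For \eqref{M3} we require $D\le3$.

Section \ref{S:prelim} gives the assumptions and the properties of the kernels. Section \ref{S:flat} treats flat surfaces in arbitrary position and ends with a Liouville theorem. Section \ref{S:curved} proves the main result. Section \ref{S:appl} applies it to elliptic and parabolic problems, and shows that eigenvalues converge with the correct multiplicities and without spurious limits.

\section{Preliminaries}\label{S:prelim}

Throughout, $\Gamma\subset\R^D$ is a compact, connected $C^\infty$ submanifold without boundary, of dimension $1\le d<D$. We fix a closed tubular neighborhood $\mathcal N$ on which $\cp$ is smooth. At $y\in\Gamma$, the derivative of $\cp$ is the orthogonal projector onto the tangent space. Since $F\circ\cp$ is constant in the normal directions, we have \cite{RM,MM}
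\begin{equation}\label{cpprinciple}
\Delta(F\circ\cp)=\LB F\quad\text{on }\Gamma .
\end{equation}
Functions are complex valued, and $\|\cdot\|$ is the maximum norm or the operator norm it induces. If $F_\Gamma$ denotes the mean of $F$, we put $|F|_j=\|F-F_\Gamma\|_{C^j(\Gamma)}$.

\paragraph{Operator}
The heat semigroup $H_t=e^{t\LB}$ is positive on $C(\Gamma)$ and fixes constants. The standard heat kernel bounds \cite[Chapter 2]{BGV} and the spectral gap give
\begin{equation}\label{heat}
|H_tF|_j\le C_j\,t^{-j/2}e^{-ct}\|F\|,\qquad t>0,\ j\ge0 .
\end{equation}
In particular $t\LB H_t$ is bounded uniformly in $t$, so the semigroup is bounded analytic \cite[Theorem II.4.6]{EN}. Hence there is $\vartheta>\pi/2$ such that, for $G$ in the domain of the generator,
\begin{equation}\label{sector}
|z|\,\|G\|+\|\LB G\|\le C\|(z-\LB)G\|\qquad\text{if }z=0\text{ or }|\arg z|\le\vartheta .
\end{equation}

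\paragraph{Positive definite kernels}
Write $\hat\psi(\xi)=\int\psi(x)e^{-i\xi\cdot x}\dif x$. If $\psi$ is continuous and compactly supported, then the periodic function
\begin{equation}\label{poisson}
x\mapsto\sum_{k\in\Z^D}\psi(x-k)\,e^{i\xi\cdot(k-x)}
\end{equation}
has the Fourier coefficients $\hat\psi(\xi+2\pi m)$, $m\in\Z^D$.

Let $p=2\nu-1$. In one variable, interpolation on $[j,j+1]$ uses the nodes $j-\nu+1,\dots,j+\nu$. The interpolant has the form $\sum_ku_k\phi_p(\cdot-k)$, where $\phi_p$ is a continuous piecewise polynomial supported in $[-\nu,\nu]$. The kernel in $D$ variables is $\varphi_p(x)=\prod_i\phi_p(x_i)$. The next lemma is known \cite{BTU,FM}; we include a short proof.

\begin{lemma}\label{positive}
Let $t_p$ be the Taylor polynomial of degree $2\nu-2$ at $0$ of the function $\bigl((\xi/2)/\sin(\xi/2)\bigr)^{2\nu}$. Then
\[
\hat\phi_p(\xi)=\Bigl(\frac{\sin(\xi/2)}{\xi/2}\Bigr)^{2\nu}t_p(\xi).
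\]
Consequently $\hat\varphi_p\ge0$ on $\R^D$, $\hat\varphi_p>0$ on $[-\pi,\pi]^D$, and $\sum_m\hat\varphi_p(\xi+2\pi m)=1$.
\end{lemma}

\begin{proof}
Interpolation reproduces polynomials of degree $p$. By \eqref{poisson}, this gives $\hat\phi_p(\xi+2\pi m)=\delta_{m,0}+O(\xi^{2\nu})$ as $\xi\to0$. Differentiating $\phi_p$ a total of $2\nu$ times in the sense of distributions shows that
\[
\xi^{2\nu}\hat\phi_p(\xi)=\sum_{j=0}^{2\nu-1}\xi^j\gamma_j(\xi),
\]
where the $\gamma_j$ are trigonometric polynomials of degree at most $\nu$. The left side vanishes to order $2\nu$ at every point of $2\pi\Z$. Hence $\sum_j(\xi+2\pi m)^j\gamma_j(\xi)=O(\xi^{2\nu})$ for $0\le m<2\nu$.

Inverting this Vandermonde system gives $\gamma_j=O(\xi^{2\nu})$, so each $\gamma_j$ is a multiple of $\sin^{2\nu}(\xi/2)$. The formula therefore holds with some polynomial of degree less than $2\nu$. The relation $\hat\phi_p=1+O(\xi^{2\nu})$ identifies that polynomial as $t_p$.

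The function $u/\sin u$ is even and has nonnegative Taylor coefficients, so $t_p\ge1$. Finally, $\hat\phi_p=O(\xi^{-2})$ at infinity, so the Fourier series of \eqref{poisson} converges absolutely. Evaluating it at $x=0$ gives the last claim.
\end{proof}

\paragraph{Compatibility between the kernel and the Laplacian}
Let
\[
\Delta_hu(x)=h^{-2}\sum_jc_j\,u(x+hj),\qquad s(\xi)=-\sum_jc_je^{ij\cdot\xi},
\]
with finitely many real coefficients $c_j=c_{-j}$. Let $\mathcal C$ be the set of the $2^D$ corners $(\pm\pi,\dots,\pm\pi)$. The following is assumed from now on.

\begin{assumption}\label{A}
The degree $p$ is odd, and $s(\xi)=|\xi|^2+O(|\xi|^{r+2})$ at $0$ for an integer $r$ with $2\le r\le p-1$. For $\xi\notin2\pi\Z^D$ we have $0<\mu s(\xi)\le2$, and $\mu s(\xi)<2$ unless $\xi\in\mathcal C+2\pi\Z^D$. In the case \eqref{M3}, we have $p=3$ and $D\le3$, and $\Delta_h$ is the standard Laplacian.
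\end{assumption}

The standard Laplacian has $s(\xi)=4\sum_i\sin^2(\xi_i/2)$ and $r=2$. For it, the assumption says that $p\ge3$ is odd and $0<\mu\le1/(2D)$.

Put $p'=p$ for \eqref{M1} and \eqref{M2}, and $p'=1$ for \eqref{M3}. One finite difference step followed by interpolation is described by the kernel
\[
\psi=\varphi_p+\mu\sum_jc_j\,\varphi_{p'}(\cdot+j),\qquad\hat\psi=\hat\varphi_p-\mu s\,\hat\varphi_{p'} .
\]
We fix $R$ with $\operatorname{supp}\psi\subset B(0,R)$, and define
\[
\Lambda(\xi)=\sum_{m\in\Z^D}|\hat\psi(\xi+2\pi m)| .
\]

\begin{lemma}\label{kernel}
The kernel $\psi$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_k\psi(x-k)q(k)=q(x)+\mu\Delta q(x)$ for every polynomial $q$ of degree at most $r+1$.
\item[(b)] $|\partial^\alpha\hat\psi(\xi)|\le C\prod_i(1+|\xi_i|)^{-2}$ for $|\alpha|\le4$.
\item[(c)] For $|\xi|\le1$ we have $\hat\psi(\xi)=1-\mu|\xi|^2+O(|\xi|^4)$ and $|\nabla\hat\psi(\xi)|\le C|\xi|$, and
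\[
\sum_{m\ne0}|\hat\psi(\xi+2\pi m)|\le C|\xi|^4,\qquad\sum_{m\ne0}|\nabla\hat\psi(\xi+2\pi m)|\le C|\xi|^3 .
\]
\item[(d)] $\Lambda\le1$, with equality only possible on $2\pi\Z^D$ and on $\mathcal C+2\pi\Z^D$. If $\Lambda=1$ on $\mathcal C$, then $\hat\psi$ has no zero in $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference operator is exact on polynomials of degree $r+1\le p$, and $\Delta q$ has degree at most $r-1\le p'$. This gives (a). Part (b) follows from the formula in Lemma \ref{positive}.

By (a), the $\xi$-derivatives of \eqref{poisson} at $0$, up to order three, agree with those of $1-\mu|\xi|^2$. So the same is true of $\hat\psi$, while $\hat\psi$ vanishes to order four at $2\pi m$ for $m\neq0$. Taylor's theorem and (b) now give (c).

If $p'=p$, Lemma \ref{positive} gives $\Lambda=|1-\mu s|$, and (d) follows from Assumption \ref{A}.

It remains to prove (d) for \eqref{M3}. Here $\hat\psi=\hat\varphi_1\,(b-a)$, where
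\[
a=\mu s\in[0,2],\qquad b(\xi)=\prod_i\beta(\xi_i/2),\qquad\beta(t)=\bigl(t^{-2}+\tfrac23\bigr)\sin^2t .
\]
For $0<|t|<\pi$, the Laurent series of $\sin^{-2}t$ has positive coefficients, so
\[
\sin^{-2}t\ge t^{-2}+\tfrac13+\tfrac{t^2}{15}\ge\tfrac45\bigl(t^{-2}+\tfrac23\bigr).
\]
The last step is the inequality $t^{-2}+t^2/3\ge1$. For $|t|\ge\pi$ we have $\beta<1$. Thus $0\le b\le(5/4)^3<2$.

Now use the identity $|b-a|=a+b-ab-\min(a,b)\,(2-\max(a,b))$. The function $a$ is periodic, and both $\hat\varphi_1$ and $\hat\varphi_1b=\hat\varphi_3$ have periodization $1$. Hence $\Lambda\le a+1-a=1$. If $0<a<2$, the term with $\xi+2\pi m\in[-\pi,\pi]^D$ makes the inequality strict. If $\Lambda=1$ on $\mathcal C$, then $a=2>b$ there, so $\hat\psi\neq0$ on $\mathcal C$.
\end{proof}

\paragraph{Point sets and the surface operator}
The DM acts on functions on a \emph{band} $X\subset h\Z^D$. We require that $X$ contain every grid point whose value is read when the scheme interpolates at a point of $\Gamma$. For \eqref{M1} and \eqref{M3} this includes the neighbors used by $\Delta_h$. For \eqref{M2}, $\EE_pu$ is evaluated on $X$ and on these neighbors. All points involved are assumed to lie in $\mathcal N$.

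Define sampling and interpolation by
\[
\cS g=(g\circ\cp)|_X,\qquad(\cI u)(y)=\sum_{x\in X}\varphi_p\bigl((y-x)/h\bigr)u(x),\quad y\in\Gamma .
\]
On $C(\Gamma)$, define
\begin{equation}\label{Th}
(\cT_hg)(y)=\sum_{k\in\Z^D}\psi(y/h-k)\,g(\cp(hk)),\qquad\cM_h=\tau^{-1}(\cT_h-1).
\end{equation}
The operator $\cT_h$ has finite rank, fixes constants, and does not depend on the band. In all three cases
\begin{equation}\label{factor}
\TT=\cX\cY,\qquad\cT_h=\cY\cX,\qquad\|\cX\|+\|\cY\|\le C .
\end{equation}
For \eqref{M1} and \eqref{M3}, take $\cX=\cS$ and $\cY u(y)=\sum_{x\in X}\psi((y-x)/h)u(x)$. For \eqref{M2}, take $\cX g=(\Id+\tau\Delta_h)(g\circ\cp)|_X$ and $\cY=\cI$.

Expanding $F\circ\cp$ about $y$ and using Lemma \ref{kernel}(a) and \eqref{cpprinciple} gives the consistency estimate
\begin{equation}\label{consistent}
\|\cM_hF-\LB F\|\le Ch^j|F|_{j+2},\qquad2\le j\le r .
\end{equation}

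\paragraph{Miscellaneous notation}
The letters $c$ and $C$ denote positive constants independent of $h$. We write $|\xi|_*=\min(|\xi|,1)$, and $\sigma(\cdot)$ for the spectrum.

\section{Spectral stability for flat surfaces}\label{S:flat}

Let $V\subset\R^D$ be a subspace of dimension $d$ with orthogonal projector $\Pi$, and let $o\in\R^D$. With unit grid size, the analogue of \eqref{Th} is
\[
(\cT_0v)(x)=\sum_{k\in o+\Z^D}\psi(x-k)\,v(\Pi k),\qquad x\in V .
\]
Constants in this section may depend on $V$ and $o$. Applying Lemma \ref{kernel}(a) to $q\circ\Pi$ shows that
\begin{equation}\label{cubic}
\cT_0q=q+\mu\Delta_Vq\qquad\text{for polynomials $q$ on $V$ of degree at most }3 .
\end{equation}

Let $e_\xi(x)=e^{i\xi\cdot x}$ for $\xi\in V$. Then $e_\xi(\Pi k)=e^{i\xi\cdot k}$, and \eqref{poisson} gives
\begin{equation}\label{waves}
\cT_0e_\xi=\sum_m e^{-2\pi im\cdot o}\,\hat\psi(\xi+2\pi m)\,e_{\xi+2\pi\Pi m} .
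\end{equation}
Plane waves are therefore not eigenfunctions. However, the coefficients in \eqref{waves} have absolute sum $\Lambda(\xi)\le1$, whatever the position of $V$. This is where positivity of the kernel enters.

\subsection{An estimate in weighted Wiener norms}

The Wiener algebra $A(V)$ consists of the functions $u=\int_V(\cF u)(\xi)\,e_\xi\dif\xi$ with $\cF u\in L_1(V)$. We put
\[
\|u\|_{(j)}=\int_V|\xi|_*^j\,|\cF u(\xi)|\dif\xi .
\]
For a bounded continuous weight $w\ge0$ on $\R^D$, define the periodic continuous function
\[
(Kw)(\xi)=\sum_m|\hat\psi(\xi+2\pi m)|\;w\bigl(\Pi(\xi+2\pi m)\bigr).
\]
By \eqref{waves}, $\cT_0$ maps $A(V)$ into itself, and
\begin{equation}\label{majorant}
\int_Vw\,|\cF\cT_0u|\le\int_V(Kw)\,|\cF u| .
\end{equation}
Taking $w=1$ shows that $\cT_0$ is a contraction on $A(V)$. A better weight measures the dissipation.

\begin{lemma}\label{weight}
There is a continuous weight $w$ with $0\le w\le C|\xi|_*^2$ such that $w-Kw\ge c|\xi|_*^4$ on $V$.
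\end{lemma}

\begin{proof}
Let $\rho^2=\pi^2(D-\frac12)$, $\omega(\xi)=\min(|\xi|^2,\rho^2)$ and $w_0=1+\epsilon\omega$. Then
\[
w_0-Kw_0=(1-\Lambda)+\epsilon(\omega-K\omega).
\]
We first show that this is at least $c|\xi|_*^2$ when $\epsilon>0$ is small. Choose $\eta\in[-\pi,\pi]^D$ congruent to $\xi$ modulo $2\pi\Z^D$. Note that $|\eta|\le|\xi|$.

\smallskip\noindent\emph{Case 1: $\eta$ is near $0$.} Lemma \ref{kernel}(c) gives $1-\Lambda\ge\mu|\eta|^2/2$ and $K\omega\le2|\eta|^2$. For $\epsilon\le\mu/4$ we obtain $w_0-Kw_0\ge\epsilon\omega(\xi)$.

\smallskip\noindent\emph{Case 2: $\Lambda=1$ on $\mathcal C$, and $\eta$ is near $\mathcal C$.} The average of $|\Pi\kappa|^2$ over $\kappa\in\mathcal C$ is $\pi^2\operatorname{tr}\Pi=\pi^2d$. So some corner $\kappa$ has $\omega(\Pi\kappa)\le\rho^2-\pi^2/2$. By Lemma \ref{kernel}(d), $\hat\psi(\kappa)\neq0$. All corners are congruent, so $K\omega<\rho^2$ on $\mathcal C$. In a neighborhood of $\mathcal C$ we thus have $K\omega\le\rho^2-c$, and also $|\eta|>\rho$, so that $\omega(\xi)=\rho^2$. Hence $w_0-Kw_0\ge\epsilon c$.

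\smallskip\noindent\emph{Case 3: all other $\eta$.} By Lemma \ref{kernel}(d) and compactness, $1-\Lambda\ge c_1>0$. Since $K\omega\le\rho^2$, the choice $\epsilon\le c_1/(2\rho^2)$ gives $w_0-Kw_0\ge c_1/2$.

\smallskip
Now let $w=w_0\min(|\xi|^2/\delta^2,1)$, with $\delta$ small. If $|\xi|\ge\delta$, then
\[
w-Kw\ge w_0-Kw_0\ge c|\xi|_*^2 .
\]
If $\xi\in V$ and $|\xi|<\delta$, we separate the term $m=0$. Lemma \ref{kernel}(c) and $w\le w_0\le C$ give
\[
Kw(\xi)\le\bigl(1-\tfrac\mu2|\xi|^2\bigr)w(\xi)+C_1|\xi|^4,
\]
with $C_1$ independent of $\delta$. Since $w(\xi)\ge|\xi|^2/\delta^2$, we have $w-Kw\ge(\mu/(2\delta^2)-C_1)|\xi|^4$. This is at least $|\xi|^4$ once $\delta$ is small enough.
\end{proof}

\begin{proposition}\label{wiener}
If $|\zeta|\ge1$ and $u\in A(V)$, then $\|u\|_{(4)}\le C\|(\zeta-\cT_0)u\|_{(2)}$.
\end{proposition}

\begin{proof}
Let $f=(\zeta-\cT_0)u$. Then $|\cF u|\le|\cF\cT_0u|+|\cF f|$. By \eqref{majorant},
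\[
\int_V(w-Kw)\,|\cF u|\le\int_Vw\,|\cF f| ,
\]
and Lemma \ref{weight} finishes the proof.
\end{proof}

\subsection{A Liouville theorem}

The Wiener algebra is not preserved by general smooth changes of variables, so Proposition \ref{wiener} does not transfer directly to a curved surface. We extract from it a statement that involves only pointwise bounds.

\begin{proposition}\label{liouville}
Let $|\zeta|\ge1$. Suppose that $v\in C(V)$ satisfies $|v(x)|\le C(1+|x|)^3$ and $\cT_0v=\zeta v$. Then $v$ is a polynomial of degree at most $3$. If $\zeta\ne1$, then $v=0$.
\end{proposition}

\begin{proof}
Choose $\chi\in C^\infty(V)$ equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $\chi_L=\chi(\cdot/L)$ for $L\ge R$. We have
\[
\chi_Lv=\zeta^{-1}\sum_kv(\Pi k)\,\chi_L\,\psi(\cdot-k)|_V .
\]
This sum has $O(L^D)$ nonzero terms, with coefficients of size $O(L^3)$. The functions $\psi(\cdot-k)|_V$ are bounded in $A(V)$ because $\hat\psi\in L_1(\R^D)$. The norm of $\chi_L$ in $A(V)$ does not depend on $L$. Thus $\chi_Lv\in A(V)$ and
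\begin{equation}\label{apriori}
a(L):=\|\chi_Lv\|_{(4)}\le CL^{D+3}.
\end{equation}

Next we estimate a commutator. For $\xi,\eta\in V$, equation \eqref{waves} gives
\[
\cT_0(e_\eta e_\xi)-e_\eta\cT_0e_\xi=\sum_me^{-2\pi im\cdot o}\,\lambda_m\,e_{\xi+\eta+2\pi\Pi m},
\]
where $\lambda_m=\hat\psi(\xi+\eta+2\pi m)-\hat\psi(\xi+2\pi m)$. We claim that
\begin{equation}\label{lam}
\sum_m|\lambda_m|\,|\xi+\eta+2\pi\Pi m|_*^2\le C|\eta|\,(|\xi|_*+|\eta|)^3 .
\end{equation}
If $|\xi|+|\eta|\le1$, Lemma \ref{kernel}(c) gives $|\lambda_0|\le C|\eta|(|\xi|+|\eta|)$ and $\sum_{m\ne0}|\lambda_m|\le C|\eta|(|\xi|+|\eta|)^3$. Otherwise $|\xi|_*+|\eta|\ge1$, and Lemma \ref{kernel}(b) gives $\sum_m|\lambda_m|\le C|\eta|$. This proves \eqref{lam}. Since $\int|\eta|^j|\cF\chi_L|=C_jL^{-j}$, integration of \eqref{lam} yields
\begin{equation}\label{comm}
\|\cT_0(\chi_Lu)-\chi_L\cT_0u\|_{(2)}\le C\int_V\bigl(L^{-1}|\xi|_*^3+L^{-4}\bigr)|\cF u|\dif\xi,\qquad u\in A(V).
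\end{equation}

We have $(\zeta-\cT_0)(\chi_Lv)=\chi_L\cT_0v-\cT_0(\chi_Lv)$. The right side involves only values of $v$ in $B(0,2L+R)$, so $v$ may be replaced there by $\chi_{4L}v$. Proposition \ref{wiener} and \eqref{comm} then give
\[
a(L)\le C\int_V\bigl(L^{-1}|\xi|_*^3+L^{-4}\bigr)\,|\cF(\chi_{4L}v)|\dif\xi .
\]
Let $1\le b\le L$, and split the integral at $|\xi|=b/L$. On the outer part, the weight is at most $2b^{-1}|\xi|_*^4$. On the inner part, the weight is at most $2b^3L^{-4}$, and
\[
|\cF(\chi_{4L}v)|\le C\|\chi_{4L}v\|_{L_1}\le CL^{d+3}.
\]
The inner part has measure $C(b/L)^d$. Therefore
\[
a(L)\le Cb^{-1}a(4L)+Cb^{d+3}L^{-1}.
\]
Fix $b$ so that the first coefficient is at most $4^{-D-4}$. Iterating and using \eqref{apriori}, we find $a(L)\le C/L$ for large $L$.

Fix $x,e\in V$. For large $L$, the fourth difference of $v$ at $x$ with step $e$ equals that of $\chi_Lv$. Its modulus is therefore at most
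\[
\int_V|e^{i\xi\cdot e}-1|^4\,|\cF(\chi_Lv)|\dif\xi\le C_e\,a(L),
\]
which tends to $0$. So all fourth differences of the continuous function $v$ vanish, and $v$ is a polynomial of degree at most $3$. By \eqref{cubic}, $(\zeta-1)v=\mu\Delta_Vv$. If $\zeta\neq1$, comparing degrees gives $v=0$.
\end{proof}

\section{Spectral stability for curved surfaces}\label{S:curved}

In section \ref{SS:global} we introduce a global operator whose resolvent is understood. Section \ref{SS:limits} uses the Liouville theorem to describe approximate eigenfunctions of $\cT_h$ at the grid scale. Section \ref{SS:perturb} compares the two operators, and section \ref{SS:matrices} returns to the matrices.

\subsection{A global comparison operator}\label{SS:global}

Define
\[
\cR_h=(1-h^2\LB)^{-1},\qquad\cA_h=\LB\cR_h=h^{-2}(\cR_h-1).
\]
The operator $\cR_h=\int_0^\infty e^{-t}H_{th^2}\dif t$ is positive and fixes constants, so it is a contraction on $C(\Gamma)$. For smooth $F$,
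\begin{equation}\label{Rexp}
\cR_hF=F+h^2\LB F+h^4\cR_h\LB^2F .
\end{equation}
Together with \eqref{consistent}, this gives
\begin{equation}\label{close}
\|(\cM_h-\cA_h)F\|\le Ch^2|F|_4 .
\end{equation}
Taking $F=|\cdot-y|^4$ in \eqref{Rexp} gives the moment bound
\begin{equation}\label{moment}
\cR_h\bigl(|\cdot-y|^4\bigr)(y)\le Ch^4,\qquad y\in\Gamma .
\end{equation}

\begin{lemma}\label{smooth}
Let $h\le1/2$ and $g\in C(\Gamma)$ with $\|\cA_hg\|\le1$. Then $\tilde g=H_{h^2}\cR_hg$ satisfies
\[
\|g-\tilde g\|\le2h^2,\qquad|\tilde g|_1\le C,\qquad|\tilde g|_2\le C\log(1/h),\qquad|\tilde g|_3\le C/h .
\]
If in addition $|z|\,\|g\|\le1$ and $h^2|z|\le1$, then $|z|\,\|\nabla\tilde g\|\le C|z|^{1/2}$.
\end{lemma}

\begin{proof}
Let $G=\cR_hg$. Then $\LB G=\cA_hg$ and $g=G-h^2\LB G$. For $t_0\ge h^2$,
\begin{equation}\label{integral}
\tilde g=H_{t_0}G-\int_{h^2}^{t_0}H_t\LB G\dif t .
\end{equation}
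The first bound follows from $\|g-G\|\le h^2$ and $\|G-H_{h^2}G\|\le h^2$. The next three follow from \eqref{heat} on letting $t_0\to\infty$ in \eqref{integral}.

The last bound follows from $|\tilde g|_1\le C$ if $|z|\le1$. Otherwise take $t_0=1/|z|$. Since $\|G\|\le\|g\|\le t_0$, equations \eqref{heat} and \eqref{integral} give $\|\nabla\tilde g\|\le Ct_0^{1/2}$.
\end{proof}

\subsection{Limits at the grid scale}\label{SS:limits}

Let $h_n\to0$ and $y_n\in\Gamma$. We say that functions on $\Gamma$ tend to zero \emph{near $y_n$} if, for each fixed $L$, their suprema over $\Gamma\cap B(y_n,Lh_n)$ tend to zero.

\begin{lemma}\label{limit}
Suppose that $v_n\in C(\Gamma)$ and $|v_n(y)|\le C(1+|y-y_n|/h_n)^3$ on $\Gamma$.
\begin{enumerate}
\item[(a)] Let $\zeta_n\to\zeta$, where $|\zeta|\ge1$ and $\zeta\ne1$. If $\zeta_nv_n-\cT_{h_n}v_n\to0$ near $y_n$, then along a subsequence $v_n\to0$ near $y_n$.
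\item[(b)] Suppose that $v_n-\cT_{h_n}v_n-\gamma_n\to0$ near $y_n$, for some constants $\gamma_n$. Then there is a polynomial $q$ on $\R^D$ of degree at most $3$ such that, along a subsequence, $v_n-q((\cdot-y_n)/h_n)\to0$ near $y_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together, with $\gamma_n=0$ in (a) and $\zeta_n=\zeta=1$ in (b). Evaluation at $y_n$ shows that $\gamma_n$ is bounded. Choose $o_n\in[0,1)^D$ with $y_n+h_no_n\in h_n\Z^D$. For each $j\in\Z^D$ and large $n$, put
\[
b_{n,j}=v_n\bigl(\cp(y_n+h_n(o_n+j))\bigr).
\]
Then $|b_{n,j}|\le C(1+|j|)^3$. Passing to a diagonal subsequence, we may assume that $y_n\to y_\infty$, $o_n\to o$, $\gamma_n\to\gamma$, and $b_{n,j}\to b_j$ for every $j$.

Let $V$ be the tangent space at $y_\infty$. Since $\cp$ is smooth and its derivative at $y_\infty$ is $\Pi$,
\begin{equation}\label{cplimit}
h_n^{-1}\bigl(\cp(y_n+h_nx)-y_n\bigr)\to\Pi x\qquad\text{locally uniformly in }x\in\R^D .
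\end{equation}
Define a continuous function of at most cubic growth on $\R^D$ by
\[
v(x)=\zeta^{-1}\Bigl(\gamma+\sum_j\psi(x-o-j)\,b_j\Bigr).
\]
We have $\cT_{h_n}v_n(y)=\sum_j\psi\bigl((y-y_n)/h_n-o_n-j\bigr)b_{n,j}$, and $\psi$ is continuous with compact support. The hypothesis therefore gives
\begin{equation}\label{vlimit}
v_n-v\bigl((\cdot-y_n)/h_n\bigr)\to0\quad\text{near }y_n .
\end{equation}
By \eqref{cplimit} and \eqref{vlimit}, $b_j=v(\Pi(o+j))$. Hence $\zeta v=\cT_0v+\gamma$ on $V$.

In (a), Proposition \ref{liouville} gives $v|_V=0$. In (b), equation \eqref{cubic} shows that $v+\gamma|x|^2/(2d\mu)$ is fixed by $\cT_0$. So $v|_V$ is a polynomial of degree at most $3$, and we put $q=v\circ\Pi$.

Finally, \eqref{cplimit} shows that the points $x=(y-y_n)/h_n$ with $y\in\Gamma$ and $|x|\le L$ satisfy $x-\Pi x\to0$ uniformly. So $v$ may be replaced by $v\circ\Pi$ in \eqref{vlimit}.
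\end{proof}

\subsection{The perturbation argument}\label{SS:perturb}

Estimate \eqref{close} compares $\cM_h$ and $\cA_h$ on smooth functions. The next lemma compares them on approximate eigenfunctions, with no smoothness assumed beyond a bound on $\cA_hg$.

\begin{lemma}\label{perturb}
Let $h_n\to0$ and $h_n^2z_n\to0$. Suppose that $g_n\in C(\Gamma)$ satisfies
\[
|z_n|\,\|g_n\|+\|\cA_{h_n}g_n\|\le1,\qquad f_n:=(z_n-\cM_{h_n})g_n\to0\ \text{ in }C(\Gamma).
\]
Then $\|(\cM_{h_n}-\cA_{h_n})g_n\|\to0$ along a subsequence.
\end{lemma}

\begin{proof}
We drop the index from $h$, $z$, $g$ and $f$. Let $y_n$ be a point where $|(\cM_h-\cA_h)g|$ is largest. Let $\tilde g$ be as in Lemma \ref{smooth}, and let $Q$ be the Taylor polynomial of degree two of $\tilde g\circ\cp$ at $y_n$. The nonconstant coefficients of $Q$ are $O(\log(1/h))$. Hence $|Q|_4\le C\log(1/h)$, where $Q$ is restricted to $\Gamma$.

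On $\Gamma$ we have $|\tilde g(y)-Q(y)|\le Ch^{-1}|y-y_n|^3$. This is Taylor's theorem when the segment from $y_n$ to $y$ lies in $\mathcal N$. Otherwise $|y-y_n|\ge c$, and the left side is $O(\log(1/h))$. It follows that
\[
v_n=h^{-2}(g-Q)
\]
satisfies the growth condition of Lemma \ref{limit}. Moreover,
\[
v_n-\cT_hv_n=\mu\,(f-zg+\cM_hQ).
\]
On $\Gamma\cap B(y_n,Lh)$, equation \eqref{consistent} and Lemma \ref{smooth} give
\begin{align*}
|\cM_hQ(y)-\LB Q(y_n)|&\le C(h^2+Lh)\log(1/h),\\
|zg(y)-zg(y_n)|&\le4h^2|z|+CLh|z|^{1/2}.
\end{align*}
Both bounds tend to zero. So Lemma \ref{limit}(b) applies, with $\gamma_n=\mu(\LB Q(y_n)-zg(y_n))$. Along a subsequence we can therefore write
\[
g=F_n+h^2\varepsilon_n,\qquad F_n=Q+h^2q\bigl((\cdot-y_n)/h\bigr),
\]
where $\varepsilon_n\to0$ near $y_n$ and $|\varepsilon_n(y)|\le C(1+|y-y_n|/h)^3$.

The function $F_n$ is the restriction of a cubic polynomial in $y-y_n$ whose nonconstant coefficients are $O(1/h)$. Thus $|F_n|_4\le C/h$, and \eqref{close} gives $\|(\cM_h-\cA_h)F_n\|\le Ch$.

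For the remainder, we have
\[
h^2(\cM_h-\cA_h)\varepsilon_n=\mu^{-1}(\cT_h-1)\varepsilon_n-(\cR_h-1)\varepsilon_n .
\]
At $y_n$, the first term tends to zero because it only involves values within distance $2Rh$ of $y_n$. For the second, note that for each $L\ge1$
\[
|\varepsilon_n(y)|\le\sup_{\Gamma\cap B(y_n,Lh)}|\varepsilon_n|+CL^{-1}h^{-4}|y-y_n|^4 .
\]
Positivity of $\cR_h$ and \eqref{moment} give $\limsup|\cR_h\varepsilon_n(y_n)|\le C/L$. Since $L$ is arbitrary, $(\cM_h-\cA_h)g(y_n)\to0$.
\end{proof}

\begin{proposition}\label{resolvent}
There are $h_0>0$ and $C$ such that, whenever $h\le h_0$ and $|1+\tau z|\ge1$,
\begin{equation}\label{key}
|z|\,\|g\|+\|\cA_hg\|\le C\|(z-\cM_h)g\|\qquad\text{for all }g\in C(\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Then there are $h_n\to0$, $z_n$ and $g_n$ such that the left side of \eqref{key} equals $1$, while $f_n=(z_n-\cM_{h_n})g_n\to0$. Put $\zeta_n=1+\mu h_n^2z_n$, so that $|\zeta_n|\ge1$. We may assume that $\zeta_n\to\zeta$, where $\zeta=\infty$ is allowed.

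\smallskip\noindent\emph{Case 1: $\zeta\ne1$.} Here $|z_n|\ge ch_n^{-2}$. Since $\|\cA_h\|\le2h^{-2}$, the normalization gives $|z_n|\,\|g_n\|\ge c$. The functions $v_n=g_n/\|g_n\|$ therefore satisfy
\[
\|\zeta_nv_n-\cT_{h_n}v_n\|=\mu h_n^2\,\frac{\|f_n\|}{\|g_n\|}\le C|\zeta_n-1|\,\|f_n\| .
\]
This is impossible if $\zeta=\infty$, because $\|\cT_h\|\le C$. If $\zeta$ is finite, choose $y_n$ with $|v_n(y_n)|=1$. This contradicts Lemma \ref{limit}(a).

\smallskip\noindent\emph{Case 2: $\zeta=1$.} Now $h_n^2z_n\to0$. By Lemma \ref{perturb}, $(z_n-\cA_{h_n})g_n\to0$ along a subsequence. Put $G_n=\cR_{h_n}g_n$ and $z_n'=z_n/(1+h_n^2z_n)$. Since $g_n=G_n-h_n^2\LB G_n$,
\[
(z_n'-\LB)G_n=(1+h_n^2z_n)^{-1}(z_n-\cA_{h_n})g_n\to0 .
\]
The condition $|\zeta_n|\ge1$ means that $\Re z_n\ge-\mu h_n^2|z_n|^2/2$. So for large $n$, either $z_n'=0$ or $|\arg z_n'|\le\vartheta$. By \eqref{sector}, $|z_n|\,\|G_n\|+\|\LB G_n\|\to0$. Hence $\|\cA_{h_n}g_n\|\to0$ and $|z_n|\,\|g_n\|\to0$, which contradicts the normalization.
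\end{proof}

\subsection{Stability of the DM}\label{SS:matrices}

We use the following theorem of Lyubich \cite{Ly} and of Nagy and Zem\'anek \cite{NZ}. If a bounded operator $T$ on a complex Banach space has spectrum in the closed unit disc, and $\sup_{|\zeta|>1}|\zeta-1|\,\|(\zeta-T)^{-1}\|<\infty$, then $\sup_n\|T^n\|<\infty$.

\begin{theorem}\label{main}
Let $\MM$ be one of the matrices \eqref{M1}--\eqref{M3}, and suppose that Assumption \ref{A} holds. There are $h_0>0$ and $C$, depending only on $\Gamma$ and the scheme (including $\mu$), such that the following hold for all $h\le h_0$ and every band $X$.
\begin{enumerate}
\item[(i)] If $z\ne0$ and $|1+\tau z|\ge1$, then $z-\MM$ is invertible and $\|(z-\MM)^{-1}\|\le C/|z|$.
\item[(ii)] Zero is an algebraically simple eigenvalue of $\MM$, with constant eigenvector. All other eigenvalues have negative real part.
\item[(iii)] $\|\TT^n\|\le C$ for all $n\ge0$, and $\|e^{t\MM}\|\le C$ for all $t\ge0$.
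\end{enumerate}
The same statements hold for $\cM_h$ and $\cT_h$.
\end{theorem}

\begin{proof}
Let $\zeta=1+\tau z$. Since $\cT_h$ has finite rank, $\zeta-\cT_h$ is invertible if it is injective and $\zeta\neq0$. Proposition \ref{resolvent} therefore gives
\begin{equation}\label{ritt}
\|(\zeta-\cT_h)^{-1}\|\le\frac{C}{|\zeta-1|},\qquad|\zeta|\ge1,\ \zeta\ne1 .
\end{equation}
By \eqref{factor},
\[
(\zeta-\TT)^{-1}=\zeta^{-1}\bigl(\Id+\cX(\zeta-\cT_h)^{-1}\cY\bigr).
\]
As $|\zeta-1|\le2|\zeta|$, the bound \eqref{ritt} also holds for $\TT$. This is (i).

If $\cM_hg=0$, then \eqref{key} with $z=0$ gives $\cA_hg=0$, so $g$ is constant. If $\MM u=0$, then $\cM_h\cY u=0$ and $u=\cX\cY u$, so $u$ is constant. The bound in (i) excludes a Jordan block at zero. It also places the other eigenvalues in the disc $|1+\tau z|<1$. This proves (ii).

Apply the theorem quoted above to the direct sum of the operators $\cT_h$, $h\le h_0$, with the supremum norm. By \eqref{ritt}, we obtain $\|\cT_h^n\|\le C$ uniformly in $h$ and $n$. The identities
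\[
\TT^{n+1}=\cX\cT_h^n\cY,\qquad e^{t\MM}=e^{-t/\tau}\sum_{n\ge0}\frac{(t/\tau)^n}{n!}\,\TT^n,
\]
and the analogous series for $e^{t\cM_h}$, give (iii).
\end{proof}

\section{Applications}\label{S:appl}

We give two applications of section \ref{S:curved}. Assumption \ref{A} remains in force, and $r$ is the order defined there.

\subsection{Convergence for elliptic and parabolic problems}

Data are placed on the grid by $\cS$, and the computed solution is read on $\Gamma$ by $\cI$.

\begin{corollary}\label{convergence}
Let $f\in C^\infty(\Gamma)$ and $\alpha>0$. For $h\le h_0$,
\begin{align*}
\|\cI(\alpha-\MM)^{-1}\cS f-(\alpha-\LB)^{-1}f\|&\le Ch^r,\\
\sup_{t\ge0}\|\cI e^{t\MM}\cS f-H_tf\|&\le Ch^r,\\
\sup_{n\ge0}\|\cI\,\TT^n\cS f-H_{n\tau}f\|&\le Ch^2,
\end{align*}
where $C$ may depend on $f$ and $\alpha$.
\end{corollary}

\begin{proof}
By \eqref{factor}, $\MM\cS=\cS\cM_h$ in the cases \eqref{M1} and \eqref{M3}, while $\cI\MM=\cM_h\cI$ in the case \eqref{M2}. Let $\Phi(\MM)$ stand for $(\alpha-\MM)^{-1}$, $e^{t\MM}$ or $\TT^n$. Then $\cI\,\Phi(\MM)\cS f$ equals either $\cI\cS\,\Phi(\cM_h)f$ or $\Phi(\cM_h)\,\cI\cS f$.

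The operators $\cI\cS$ and $\Phi(\cM_h)$ are uniformly bounded, and $\|\cI\cS F-F\|\le Ch^{p+1}|F|_{p+1}$. Also $|H_tf|_j\le C_{f,j}\,e^{-ct}$ for all $t\ge0$. It therefore suffices to compare $\Phi(\cM_h)f$ with the exact solution. With $u=(\alpha-\LB)^{-1}f$, we have
\begin{align*}
(\alpha-\cM_h)^{-1}f-u&=(\alpha-\cM_h)^{-1}(\cM_h-\LB)u,\\
e^{t\cM_h}f-H_tf&=\int_0^te^{(t-t')\cM_h}(\cM_h-\LB)H_{t'}f\dif t',\\
\cT_h^nf-H_{n\tau}f&=\sum_{j=0}^{n-1}\cT_h^{n-1-j}(\cT_h-H_\tau)H_{j\tau}f .
\end{align*}
The first two estimates follow from Theorem \ref{main} and \eqref{consistent}. For the third, \eqref{consistent} and $\|H_\tau F-F-\tau\LB F\|\le\tau^2\|\LB^2F\|$ give $\|(\cT_h-H_\tau)F\|\le C\tau h^2|F|_4$. Finally, $\tau\sum_je^{-cj\tau}\le C$.
\end{proof}

\subsection{Convergence of eigenvalues}

The eigenvalues of $\MM$ are used in \cite{MBR} to approximate those of $\LB$. We justify this by an argument in the style of collectively compact approximation \cite{Os}.

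\begin{theorem}\label{eigen}
Let $\Omega\subset\mathbb C$ be compact and disjoint from $\sigma(\LB)$. Then $\sigma(\MM)\cap\Omega=\emptyset$ for small $h$.

Let $\lambda\in\sigma(\LB)$ have multiplicity $\ell$, and let $B$ be a closed disc centered at $\lambda$ that contains no other point of $\sigma(\LB)$. Then for small $h$, the disc $B$ contains exactly $\ell$ eigenvalues of $\MM$, counted with algebraic multiplicity. Each is within $Ch^r$ of $\lambda$.
\end{theorem}

\begin{proof}
By \eqref{factor}, $\TT$ and $\cT_h$ have the same nonzero eigenvalues, with the same algebraic multiplicities. Since $1+\tau z\to1$ on bounded sets, we may work with $\cM_h$. We use two facts.

First, if $h_n\to0$ and $\|g_n\|+\|\cM_{h_n}g_n\|\le C$, then $(g_n)$ has a uniformly convergent subsequence. Indeed, \eqref{key} with $z=0$ bounds $\|\cA_{h_n}g_n\|$, and then Lemma \ref{smooth} and the Arzel\`a--Ascoli theorem apply.

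Second, if $z\notin\sigma(\LB)$ and the operators $(z-\cM_h)^{-1}$ are uniformly bounded, then they converge strongly to $(z-\LB)^{-1}$. This follows from \eqref{consistent} and the density of smooth functions.

We claim that $\|(z-\cM_h)^{-1}\|\le C$ on $\Omega$ for small $h$. Otherwise there are $h_n\to0$, $z_n\to z\in\Omega$ and $\|g_n\|=1$ with $f_n=(z_n-\cM_{h_n})g_n\to0$. By the first fact we may assume that $g_n\to g$. Passing to the limit in
\[
g_n=(1-\cM_{h_n})^{-1}\bigl((1-z_n)g_n+f_n\bigr)
\]
gives $\LB g=zg$ with $\|g\|=1$. This contradiction proves the claim, and with it the first assertion.

Now take $\Omega=\partial B$. The Riesz projections
\[
\cP_h=\frac1{2\pi i}\oint_{\partial B}(z-\cM_h)^{-1}\dif z
\]
have finite rank, and both $\cP_h$ and $\cM_h\cP_h$ are uniformly bounded. Moreover, $\cP_h$ converges strongly to the projection $\cP$ onto the eigenspace $\mathcal E$ of $\lambda$. As $\mathcal E$ has finite dimension, $\|\cP_he\|\ge\|e\|/2$ for all $e\in\mathcal E$ when $h$ is small. So $\cP_h$ has rank at least $\ell$.

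Suppose that the rank exceeds $\ell$ along a sequence $h_n\to0$. By Riesz's lemma, there are unit vectors $g_n=\cP_{h_n}g_n$ at distance at least $1/2$ from $\cP_{h_n}\mathcal E$. By the first fact, $g_n\to g$ along a subsequence. Then $g=\cP g\in\mathcal E$ and $g_n-\cP_{h_n}g\to0$, which is a contradiction. Hence the rank is $\ell$.

Every eigenvector of $\cM_h$ with eigenvalue $z\in B$ thus has the form $\cP_he$ with $e\in\mathcal E$. By \eqref{consistent},
\[
|z-\lambda|\,\|\cP_he\|=\|\cP_h(\cM_h-\LB)e\|\le Ch^r\|e\| ,
\]
and so $|z-\lambda|\le Ch^r$.
\end{proof}

\section{Concluding remarks}

We have shown that the closest point discretizations \eqref{M1}--\eqref{M3} of the Laplace--Beltrami operator are stable and convergent on every smooth closed submanifold, under Assumption \ref{A}. Three questions are not settled here.
\begin{itemize}
\item Proposition \ref{resolvent} is proved by contradiction, so it gives no value for $h_0$. It would be useful to bound $h_0$ in terms of the reach and curvature of $\Gamma$.
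\item Lemma \ref{positive} requires an odd degree, and Lemma \ref{kernel}(d) requires $\mu s\le2$. Even degrees and weaker penalties are therefore not covered. For example, the fourth order Laplacian with $p=5$ is covered for $\mu\le3/(8D)$. Applying the diagonal splitting of \cite{MR} to that Laplacian gives $\mu=2/(5D)$, which lies just outside this range.
\item For a surface with boundary, the argument of section \ref{SS:limits} would require a Liouville theorem on half spaces.
\end{itemize}

\end{document}
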